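\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,enumerate,cleveref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{cns}[Def]{Construction}
\newtheorem{rem}[Def]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{que*}{Question}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\De}{\operatorname{D}}
\newcommand{\Co}{\operatorname{C}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\demo}{\hfill$\triangle$}

\title[LMIs of exponential size]{Linear matrix inequalities of exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 15A39, 90C22; Secondary: 14P10, 68Q17}

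\begin{abstract}
We prove a direct sum theorem for linear matrix inequalities. The matrix size needed for the hypograph of a sum of $k$ independent copies of a rational function grows either linearly or exponentially in $k$, and we determine which case occurs. The main application is an explicit hyperbolic polynomial in $n$ variables that can be evaluated with $\cO(n)$ operations. Its hyperbolicity cone is spectrahedral and has a semidefinite lift of size $\cO(n)$, but its smallest spectrahedral representation has size $2^{\Theta(n)}$. This bound assumes neither symmetry nor any conjecture from complexity theory.
\end{abstract}
\maketitle

\section{Introduction}
Let $h\in\R[x_1,\ldots,x_n]$ be homogeneous and let $e\in\R^n$ satisfy $h(e)>0$. One calls $h$ \emph{hyperbolic} with respect to $e$ if $t\mapsto h(te-a)$ is real-rooted for each $a\in\R^n$. The points $a$ for which none of these roots is negative form a closed convex cone $\Co(h,e)$, the \emph{hyperbolicity cone} \cite{Gar}. A \emph{spectrahedral representation of size $m$} of a cone $K\subset\R^n$ is a description by a linear matrix inequality (LMI)
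$$K=\{x\in\R^n:\, x_1A_1+\cdots+x_nA_n\succeq0\}$$
with real symmetric $m\times m$ matrices $A_i$. A \emph{semidefinite lift of size $m$} writes $K$ as a linear image of such a cone.

The Generalized Lax Conjecture predicted a spectrahedral representation for every hyperbolicity cone. It has recently been refuted \cite{OAI}. It does hold for all strictly hyperbolic polynomials \cite{KN}, and for elementary symmetric polynomials \cite{Bra}, matching polynomials \cite{Ami}, derivatives of definite determinants \cite{Kum} and mixed determinants \cite{Sra}. None of these proofs yields matrices of polynomial size. For instance, Kummer's representations \cite{Kum} of the derivative relaxations of the positive semidefinite cone can be exponentially large, although these cones have lifts of polynomial size \cite{SP}. This leads to the following problem.

\begin{que*}
Suppose that $h$ has small degree and is easy to evaluate, and that $\Co(h,e)$ is spectrahedral and has a small lift. Does $\Co(h,e)$ have a small spectrahedral representation?
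\end{que*}

Raghavendra, Ryder, Srivastava and Weitz \cite{RRSW} showed by a counting argument that some hyperbolicity cones of degree $d$ in $n$ variables require size $(n/d)^{\Omega(d)}$. Their argument does not exhibit such a cone, and it does not apply to polynomials with small circuits. Oliveira \cite{Oli} obtained superpolynomial bounds for explicit cones under the hypothesis $\mathrm{VP}\neq\mathrm{VNP}$. There the obstruction is precisely that the polynomial is hard to evaluate. We answer the question in the negative.

\begin{thm*}
For every $k\geq1$ there is an explicit hyperbolic polynomial $h_k$ with integer coefficients, of degree $2k+1$ in $14k+1$ variables, such that:
\begin{enumerate}[a)]
\item $h_k$ can be evaluated with $\cO(k)$ additions, subtractions and multiplications;
\item its hyperbolicity cone has a semidefinite lift of size $17k$;
\item its hyperbolicity cone is spectrahedral, and the smallest size of a spectrahedral representation is $2^{\Theta(k)}$.
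\end{enumerate}
\end{thm*}

We also obtain exponential lower bounds for strictly hyperbolic polynomials with circuits of polynomial size (\Cref{cor:smooth}) and for basis generating polynomials of matroids (\Cref{cor:vamos}).

All of this is a special case of a general principle. If a hyperbolic polynomial has degree one in a variable $t$, then its cone is typically the closed hypograph $\{t\leq f(x)\}$ of a rational function $f$. We study the cones
$$\{t\leq f(x^1)+\cdots+f(x^k)\}$$
in $k$ independent groups of variables. They have lifts of linear size as soon as the hypograph of $f$ has a lift. We show that without auxiliary variables the size is linear in $k$ if $f$ has an LMI in which the coefficient of $t$ has rank one, and at least exponential otherwise. An LMI of the first kind forces certain Wronskian polynomials to be sums of squares. Such conditions were used in \cite{KPV} to rule out determinantal representations of powers of a polynomial, which by itself says nothing about the cone. Our theorem turns them into lower bounds for every LMI of the summed cones.

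We do not decide whether the derivative relaxations themselves need superpolynomial size. For these cones we prove an exponential bound only for representations that respect sign changes of the coordinates (\Cref{prop:signs}). Those of \cite{Kum} are of this kind.

\section{Outline}
Let $V$ be a real vector space of dimension $n$ and $\Omega\subset V$ a nonempty open convex cone. For a finite-dimensional real vector space $W$ we denote by $\Sym(W)$ the space of symmetric bilinear forms on $W$. We often identify these with symmetric matrices.

\begin{Def}\label{def:rep}
Let $f:\Omega\to\R$ be positively homogeneous of degree one. A \emph{representation} of $f$ consists of a linear map $A:V\to\Sym(W)$ and a form $T\in\Sym(W)$ such that for all $x\in\Omega$ and $t\in\R$
$$A(x)-tT\succeq0\quad\Longleftrightarrow\quad t\leq f(x).$$
Its \emph{size} is $\dim W$, and it is \emph{scalar} if $T$ has rank one. We write $s(f)$ for the least size of a representation and $r(f)$ for the least size of a scalar one. Both may be infinite.
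\end{Def}

Nothing is required for $x\notin\Omega$, which only makes lower bounds stronger. A scalar representation expresses $f$ as a Schur complement of a linear pencil, as in the long resolvent representations of Bessmertny\u{\i} \cite{Bes}. We define
$$f^{\oplus k}:\Omega^k\to\R,\quad (x^1,\ldots,x^k)\mapsto f(x^1)+\cdots+f(x^k).$$
We say that $f$ is \emph{rational of order $\delta$} if $f=p/g$ for homogeneous polynomials $p$ and $g$ of degrees $\delta+1$ and $\delta$, where $g$ has no zero in $\Omega$. Our main result, proved in \Cref{sec:main}, is the following. Here $\log$ is the natural logarithm.

\begin{thm}\label{thm:main}
Let $f$ be rational of order $\delta$, let $L=(\delta+1)^n$ and let $k\geq1$.
\begin{enumerate}[a)]
\item If $f$ has no scalar representation, then
$$\exp(k/L)\leq s(f^{\oplus k})\leq s(f)^k.$$
\item If $r=r(f)$ is finite, then
$$(r-1)\bigl(k-L\log(kr)\bigr)+1\leq s(f^{\oplus k})\leq (r-1)k+1.$$
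In particular, $s(f^{\oplus k})/k$ converges to $r(f)-1$.
\end{enumerate}
\end{thm}

The proof treats the summands one after the other. At each step we fix the argument of one summand and restrict the pencil to a kernel, so that the rank of $T$ can only drop. Either it drops by a constant factor, or the kernels at $L$ test points have a common vector modulo $\ker T$. An interpolation argument from \Cref{sec:prep} shows that such a vector already gives a scalar representation of $f$.

In \Cref{sec:wron} we construct a function that has a representation but no scalar one, and we deduce the theorem from the introduction. \Cref{sec:deris} is about derivative relaxations.

\section{Some facts on representations}\label{sec:prep}
We will freely use the following properties of positive semidefinite forms. A vector $w$ lies in the kernel of $H\succeq0$ as soon as $H(w,w)=0$. Consequently, the kernel of a sum of such forms is the intersection of their kernels, and the kernel of the restriction of $H$ to a subspace $W'$ is $W'\cap\ker H$. Given $f$, $A$ and $T$ we always write
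$$H(x)=A(x)-f(x)T\qquad(x\in\Omega).$$

\subsection{Kernels}
\begin{lem}\label{lem:basic}
The pair $(A,T)$ is a representation of $f$ if and only if $T\succeq0$ and, for all $x\in\Omega$, we have $H(x)\succeq0$ and $\ker H(x)\not\subset\ker T$. In that case $N=\ker H(x)\cap\ker T$ does not depend on $x\in\Omega$, and $(A,T)$ induces a representation of $f$ on $W/N$.
\end{lem}

\begin{proof}
Let $(A,T)$ be a representation. Letting $t\to-\infty$ gives $T\succeq0$, and $t=f(x)$ gives $H(x)\succeq0$. If $\ker H(x)\subset\ker T$, then $H(x)-\epsilon T\succeq0$ for small $\epsilon>0$, a contradiction. The converse follows from $A(x)-tT=H(x)+(f(x)-t)T$.

Now let $w\in\ker H(x)\cap\ker T$. The linear form $z\mapsto A(z)(w,w)$ agrees with $H(z)(w,w)$ on $\Omega$. It is thus nonnegative on an open set and vanishes at the point $x$ of that set, so it is zero. Hence $H(z)w=A(z)w=0$ for $z\in\Omega$, and $A(z)w=0$ for all $z\in V$ by linearity.
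\end{proof}

\begin{cor}\label{cor:rank}
If $(A,T)$ is a scalar representation of $f$, then $r(f)\leq1+\rk H(x)$ for every $x\in\Omega$.
\end{cor}

\begin{proof}
Since $\ker T$ is a hyperplane, $N$ has codimension one in $\ker H(x)$. Thus $\dim W/N=1+\rk H(x)$.
\end{proof}

The same argument shows that a spectrahedral representation of a cone with nonempty interior becomes positive definite at all interior points once the common kernel is factored out.

\subsection{Representations of sums}
The first of the following two constructions is the usual tensor sum. It is also used in \cite{Sra}.

\begin{cns}\label{cns:tensor}
Let $(A,T)$ represent $f$ on $W$. On $W^{\otimes k}$ consider the pencil
$$\sum_{i=1}^kT^{\otimes(i-1)}\otimes A(x^i)\otimes T^{\otimes(k-i)}-t\,T^{\otimes k}.$$
For $t=\sum_if(x^i)$ it equals $\sum_iT^{\otimes(i-1)}\otimes H(x^i)\otimes T^{\otimes(k-i)}$, which is positive semidefinite. If $w_i\in\ker H(x^i)\setminus\ker T$, then $w_1\otimes\cdots\otimes w_k$ lies in the kernel of this form but not in the kernel of $T^{\otimes k}$. By \Cref{lem:basic} the pencil represents $f^{\oplus k}$.\demo
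\end{cns}

\begin{cns}\label{cns:glue}
Let $(A,T)$ be a scalar representation of $f$ of size $r$, and write $T=\ell\otimes\ell$ with a linear form $\ell$ on $W$. The space
$$\{(w_1,\ldots,w_k)\in W^k:\,\ell(w_1)=\cdots=\ell(w_k)\}$$
has dimension $(r-1)k+1$. By \Cref{lem:basic} the quadratic forms $\sum_iA(x^i)(w_i,w_i)$ and $\ell(w_1)^2$ on this space are a scalar representation of $f^{\oplus k}$.\demo
\end{cns}

\subsection{Finitely many test points suffice}
The next proposition is a multivariate version of a classical fact: a Loewner--Pick interpolation problem with singular Pick matrix has at most one solution, see \cite{Don}. What matters for us is that the set $G$ does not depend on $\dim W$.

\begin{prop}\label{prop:test}
Let $f$ be rational of order $\delta$. There is a set $G\subset\Omega$ of $(\delta+1)^n$ points with the following property. Let $A:V\to\Sym(W)$ be linear and $T=\ell\otimes\ell$, and assume that $H(x)\succeq0$ for all $x\in\Omega$. If $\ker H(x)\not\subset\ker\ell$ for all $x\in G$, then $(A,T)$ is a scalar representation of $f$.
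\end{prop}

Under the assumptions of the proposition, let $Z$ be the set of all $x\in\Omega$ for which there is $w\in\ker H(x)$ with $\ell(w)=1$. By \Cref{lem:basic} we have to show that $Z=\Omega$. We first work on a line.

\begin{lem}\label{lem:line}
Let $x\in V$ and $e\in\Omega$. If the line $x+\R e$ contains $\delta+1$ points of $Z$, then its intersection with $\Omega$ is contained in $Z$.
\end{lem}

\begin{proof}
Let $J$ be the open interval of all $s$ with $x+se\in\Omega$. On $J$ we consider
$$F(s)=f(x+se)-sf(e)=\frac{P(s)}{Q(s)},$$
where $Q(s)=g(x+se)$ and $P(s)=p(x+se)-sf(e)Q(s)$. Both polynomials have degree at most $\delta$, because the coefficient of $s^{\delta+1}$ in $P$ is $p(e)-f(e)g(e)=0$. By linearity of $A$ we have for $s,s'\in J$
\begin{equation}\label{eq:line}
H(x+se)=H(x+s'e)+(s-s')H(e)-\bigl(F(s)-F(s')\bigr)T.
\end{equation}
Let $\Lambda(s,s')=\frac{F(s)-F(s')}{s-s'}$ for $s\neq s'$ and $\Lambda(s,s)=F'(s)$. Choose distinct $s_0,\ldots,s_\delta\in J$ and $w_j\in\ker H(x+s_je)$ with $\ell(w_j)=1$. We claim that
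\begin{equation}\label{eq:loewner}
H(e)(w_i,w_j)=\Lambda(s_i,s_j)\qquad(0\leq i,j\leq\delta).
\end{equation}
For $i\neq j$ this follows by evaluating \eqref{eq:line} with $(s,s')=(s_i,s_j)$ on $(w_i,w_j)$. For $i=j$ we use that
$$H(x+se)(w_j,w_j)=(s-s_j)H(e)(w_j,w_j)-\bigl(F(s)-F(s_j)\bigr)$$
is nonnegative on $J$ and vanishes at $s_j$, so that its derivative vanishes at $s_j$.

For each $j$ the function
$$Q(s)\Lambda(s,s_j)=\frac{P(s)-F(s_j)Q(s)}{s-s_j}$$
is a polynomial in $s$ of degree less than $\delta$. These $\delta+1$ polynomials are linearly dependent. So there is a nonzero vector $(c_0,\ldots,c_\delta)$ such that $\sum_jc_j\Lambda(s,s_j)=0$ for all $s\in J$. By \eqref{eq:loewner} the vector $u=\sum_jc_jw_j$ satisfies $H(e)(u,u)=0$, and hence $H(e)u=0$. For $s\in J\setminus\{s_0,\ldots,s_\delta\}$ put
$$w(s)=\sum_{j=0}^\delta\frac{c_j}{s-s_j}\,w_j.$$
Applying \eqref{eq:line} with $s'=s_j$ to the $j$th summand gives
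$$H(x+se)w(s)=H(e)u-\Bigl(\sum_jc_j\Lambda(s,s_j)\Bigr)\ell=0.$$
Moreover, $\ell(w(s))=\sum_jc_j/(s-s_j)$ is a nonzero rational function. Therefore $x+se\in Z$ for all but finitely many $s\in J$.

It remains to see that $Z$ is closed in $\Omega$. The function $\varphi(y)=\inf\{A(y)(w,w):\ell(w)=1\}$ is concave and satisfies $f\leq\varphi<\infty$ on $\Omega$, so it is continuous there. The infimum is attained because $H(y)\succeq0$. Thus $Z$ is the set where $\varphi=f$.
\end{proof}

\begin{proof}[Proof of \Cref{prop:test}]
Choose a basis $e_1,\ldots,e_n$ of $V$ inside $\Omega$ and let
$$G=\{a_1e_1+\cdots+a_ne_n:\,a_1,\ldots,a_n\in\{1,\ldots,\delta+1\}\}.$$
Assume $G\subset Z$. Applying \Cref{lem:line} successively in the directions $e_1,\ldots,e_n$ shows that $Z$ contains $\sum_ia_ie_i$ for all positive real numbers $a_i$. Now let $x\in\Omega$ be arbitrary and $e=e_1+\cdots+e_n$. Then $x+se\in Z$ for all large $s$, and \Cref{lem:line} gives $x\in Z$.
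\end{proof}

\section{Proof of the main theorem}\label{sec:main}
The upper bounds in \Cref{thm:main} are given by \Cref{cns:tensor} and \Cref{cns:glue}. For the lower bounds let $(A,T)$ be a representation of $f^{\oplus k}$ on a space $W$ of dimension $m$. We write $A(x^1,\ldots,x^k)=\sum_iA_i(x^i)$ and
$$H_i(x)=A_i(x)-f(x)T\qquad(x\in\Omega).$$

\begin{lem}\label{lem:colorful}
We have $H_i(x)\succeq0$ for all $i$ and all $x\in\Omega$. For every $(x^1,\ldots,x^k)\in\Omega^k$ the space $\bigcap_i\ker H_i(x^i)$ is not contained in $\ker T$.
\end{lem}

\begin{proof}
By \Cref{lem:basic} and homogeneity, $\sum_j\lambda_jH_j(x^j)\succeq0$ for all $\lambda_1,\ldots,\lambda_k>0$. Letting $\lambda_j\to0$ for $j\neq i$ proves the first claim. The intersection is therefore the kernel of $\sum_iH_i(x^i)$, and the second claim follows from \Cref{lem:basic}.
\end{proof}

Let $G$ be the set of $L$ points from \Cref{prop:test} and let $\pi:W\to W/\ker T$ be the projection. We construct subspaces $W=W_0\supset W_1\supset\cdots\supset W_k$. Given $W_{i-1}$, we choose $x^i\in G$ such that $\pi(W_{i-1}\cap\ker H_i(x^i))$ has the smallest possible dimension, and we put
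$$W_i=W_{i-1}\cap\ker H_i(x^i).$$
Let $\rho_i=\dim\pi(W_i)$. By \Cref{lem:colorful} we have
\begin{equation}\label{eq:chain}
m\geq\rho_0\geq\rho_1\geq\cdots\geq\rho_k\geq1.
\end{equation}
We call an index $i\in\{1,\ldots,k\}$ \emph{contracting} if $\rho_i\leq(1-1/L)\rho_{i-1}$.

\begin{lem}\label{lem:step}
If $i$ is not contracting, then $f$ has a scalar representation and
$$r(f)-1\leq\dim W_{i-1}-\dim W_i.$$
\end{lem}

\begin{proof}
By the choice of $x^i$, each of the $L$ subspaces $\pi(W_{i-1}\cap\ker H_i(x))$, $x\in G$, has codimension less than $\rho_{i-1}/L$ in $\pi(W_{i-1})$. Hence they contain a common vector $v\neq0$. Let $W'=W_{i-1}\cap\pi^{-1}(\R v)$. The restriction of $T$ to $W'$ is positive semidefinite of rank one. For every $x\in G$ there is a vector in $W'\cap\ker H_i(x)$ that is mapped to $v$, and thus does not lie in $\ker T$. By \Cref{lem:colorful} and \Cref{prop:test}, the restriction of $(A_i,T)$ to $W'$ is a scalar representation of $f$. Now \Cref{cor:rank} gives
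\[r(f)-1\leq\rk\bigl(H_i(x^i)|_{W'}\bigr)\leq\rk\bigl(H_i(x^i)|_{W_{i-1}}\bigr)=\dim W_{i-1}-\dim W_i.\qedhere\]
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Since $1-1/L\leq\exp(-1/L)$, it follows from \eqref{eq:chain} that at most $L\log m$ indices are contracting.

If $f$ has no scalar representation, then all $k$ indices are contracting by \Cref{lem:step}. Thus $m\geq\exp(k/L)$.

If $r=r(f)$ is finite, we take $m=s(f^{\oplus k})$, which is at most $kr$. Summing the inequality of \Cref{lem:step} over the indices that are not contracting yields
\[m-1\geq\dim W_0-\dim W_k\geq(r-1)\bigl(k-L\log(kr)\bigr).\qedhere\]
\end{proof}

\section{Wronskian polynomials and cones of exponential size}\label{sec:wron}
To apply \Cref{thm:main} we need an obstruction to scalar representations. The following one is modelled on \cite[Thm.~4.2]{KPV}. We must also show that no denominators occur. This is analogous to the polynomiality of Agler decompositions of rational inner functions, see \cite{Kne}. We write $\De_z$ for the derivative in direction $z$.

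\begin{prop}\label{prop:sos}
Let $f=p/g$ be rational of order $\delta$ and assume that $f$ has a scalar representation. Let $z\in V$ be such that $(z,0)$ lies in the closure of $\{(x,t)\in\Omega\times\R:t\leq f(x)\}$. Then the Wronskian
$$g^2\cdot\De_zf=g\cdot\De_zp-p\cdot\De_zg$$
is a sum of squares of polynomials.
\end{prop}

\begin{proof}
By \Cref{lem:basic} we may assume that $H(x)+T$ is positive definite for all $x\in\Omega$. We choose coordinates such that $T=\ell\otimes\ell$ for the first coordinate $\ell$ and write
$$A(x)=\begin{pmatrix}\alpha(x)&\beta(x)^t\\ \beta(x)&C(x)\end{pmatrix},\qquad w(x)=\begin{pmatrix}1\\-C(x)^{-1}\beta(x)\end{pmatrix}.$$
For $x\in\Omega$ the matrix $C(x)$ is positive definite and $w(x)$ spans $\ker H(x)$. Thus $A(x)w(x)=f(x)\ell$ is an identity of rational functions. We differentiate it in a direction $y\in V$ and multiply by $w^t$. Since $\ell(w)=1$, we get
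\begin{equation}\label{eq:gram}
w(x)^tA(y)w(x)=\De_yf(x).
\end{equation}
We have $A(z)\succeq0$, so it suffices to show that the entries of $gw$ are polynomials.

Fix $e\in\Omega$. By \eqref{eq:gram},
$$(gw)^t\bigl(H(e)+T\bigr)(gw)=g^2\cdot\bigl(\De_ef-f(e)+1\bigr)$$
is a polynomial. Hence $gw$ is bounded on bounded subsets of its domain of definition in $V$. Suppose that an entry of $gw$ equals $u/q$ in lowest terms with $q$ not constant. Then $q$ divides $\det C(x)$, which is hyperbolic with respect to $e$. So $q(e)\neq0$, and every real line in direction $e$ contains a real zero of $q$. By boundedness, $u$ vanishes at each real zero of $q$. Thus the resultant of $u$ and $q$ with respect to the coordinate along $e$ vanishes identically. This contradicts $u$ and $q$ being coprime.
\end{proof}

\subsection{The basic example}\label{sec:basic}
Let $\epsilon_{11}=\epsilon_{12}=\epsilon_{21}=1$ and $\epsilon_{22}=-1$. On $V=\R^{14}$ we use the coordinates $x=(\xi,\eta,a,b,c)$ with $\xi,\eta\in\R$ and
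$$a=(a_{ij})_{1\leq i,j\leq2},\qquad b=(b_1,b_2,b_1',b_2'),\qquad c=(c_1,c_2,c_1',c_2').$$
We denote the Euclidean norm by $|\cdot|$ and put
$$\tau_{ij}=b_ic_j+\epsilon_{ij}b'_jc'_i,\qquad \tau=\sum_{i,j}a_{ij}\tau_{ij}.$$
For the rest of this subsection and the next, $\Omega=\{\eta>0,\ \xi\eta>|c|^2\}$ and $f=p/g$, where
$$p=2\tau-\xi|a|^2-\eta|b|^2,\qquad g=\xi\eta-|c|^2.$$
This function is rational of order $2$.

\begin{cns}\label{cns:pencil}
For a real $2\times2$ matrix $M$ let $M^\sharp$ be its matrix of cofactors. We have $M^tM^\sharp=\det(M)I$ and $M^tM+(M^\sharp)^tM^\sharp=|M|^2I$. Therefore
$$Q(M)=\begin{pmatrix}M&M^\sharp\\-M^\sharp&M\end{pmatrix}$$
is linear in $M$ and satisfies $Q(M)^tQ(M)=|M|^2I_4$. Let $a'$ be the matrix with $a'_{ji}=\epsilon_{ij}a_{ij}$, and let $\Gamma$ be the block diagonal $8\times8$ matrix with blocks $Q(a)$ and $Q(a')$. Put $\hat b=(b_1,b_2,0,0,b_1',b_2',0,0)^t$ and define $\hat c$ in the same way. Then $\Gamma^t\Gamma=\Gamma\Gamma^t=|a|^2I_8$ and $\hat b^t\Gamma\hat c=\tau$. We define $A$ and $T$ by
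$$A(x)-tT=\begin{pmatrix}\xi&\hat b^t&\hat c^t\\ \hat b&-tI_8&\Gamma\\ \hat c&\Gamma^t&\eta I_8\end{pmatrix}.$$
The restriction of $A(x)$ to $\ker T$ arises by deleting the middle block row and column. It is positive definite exactly for $x\in\Omega$, and positive semidefinite exactly for $x\in\overline\Omega$.\demo
\end{cns}

\begin{lem}\label{lem:seventeen}
The pair $(A,T)$ is a representation of $f$ of size $17$.
\end{lem}

\begin{proof}
Let $q=-t\eta-|a|^2$. The lower right $16\times16$ block has determinant $q^8$ and inverse
$$\frac1q\begin{pmatrix}\eta I_8&-\Gamma\\-\Gamma^t&-tI_8\end{pmatrix}.$$
Taking the Schur complement we obtain
$$\det(A(x)-tT)=q^7\cdot\bigl(\xi q-\eta|b|^2+t|c|^2+2\tau\bigr)=q^7\cdot(p-tg).$$
Let $x\in\Omega$. As $A(x)$ is positive definite on $\ker T$, the matrix $A(x)-tT$ is positive definite for $t\ll0$. Hence it is positive semidefinite if and only if $t$ is at most the smallest zero of the determinant. The zeros are $-|a|^2/\eta$ and $f(x)$, and
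\[-\frac{|a|^2}{\eta}-f(x)=\frac{\eta^2|b|^2-2\eta\tau+|a|^2|c|^2}{\eta g}=\frac{|\eta\hat b-\Gamma\hat c|^2}{\eta g}\geq0.\qedhere\]
\end{proof}

\begin{lem}\label{lem:noscalar}
The function $f$ has no scalar representation.
\end{lem}

\begin{proof}
We have $f(\xi,1,0,0,0)=0$ for all $\xi>0$, so \Cref{prop:sos} applies to the unit vector in direction $\eta$. If $f$ had a scalar representation, then
$$g^2\cdot\frac{\partial f}{\partial\eta}=|b|^2|c|^2-2\xi\tau+\xi^2|a|^2$$
would be a sum of squares. Substituting $\xi=1$ and $a_{ij}=\tau_{ij}$, so would be
\begin{align*}
B&=|b|^2|c|^2-\sum_{i,j}\tau_{ij}^2\\
&=(b_1^2+b_2^2)(c_1'^2+c_2'^2)+(b_1'^2+b_2'^2)(c_1^2+c_2^2)-2\sum_{i,j}\epsilon_{ij}\,b_ic_i'\,b_j'c_j.
\end{align*}
Write $B=\sum_{\nu=1}^Nq_\nu^2$. Since $B$ has bidegree $(2,2)$, the $q_\nu$ are bilinear in $b$ and $c$. The monomials $b_ic_j$ and $b'_jc'_i$ occur in no $q_\nu$, because their squares do not occur in $B$. Let $u_i,v_j\in\R^N$ be the vectors of coefficients of $b_ic_i'$ and $b_j'c_j$ in $q_1,\ldots,q_N$. Comparing coefficients gives
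$$|u_i|=|v_j|=1,\qquad\langle u_i,v_j\rangle=-\epsilon_{ij}.$$
Thus $u_i=-\epsilon_{ij}v_j$ for all $i,j$. For $i=1$ this yields $v_1=v_2$, and for $i=2$ it yields $v_1=-v_2$. This is a contradiction.
\end{proof}

\begin{rem}
The inspection of coefficients above follows Choi's treatment of a biquadratic form \cite{Choi}. Nonnegative quartics from Clifford systems that are not sums of squares appear in \cite{GT}. Hyperbolic cubics that violate a sum of squares condition were found in \cite{Sau,BKSSS}. The appendix of \cite{Sra} contains a cubic, no power of which is a definite determinant, whose cone also has a representation of size $17$. We therefore claim no novelty for the phenomenon shown by a single copy of $f$.
\end{rem}

\subsection{Cones of exponential size}
We now prove the theorem from the introduction. Let
$$h_k=\Bigl(\sum_{i=1}^k\frac{p(x^i)}{g(x^i)}-t\Bigr)\cdot\prod_{i=1}^kg(x^i).$$
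This is a homogeneous polynomial of degree $2k+1$ in $14k+1$ variables with integer coefficients. Let $K_k$ be the closure of $\{(x,t)\in\Omega^k\times\R:\,t\leq f^{\oplus k}(x)\}$. Let $e$ be the point where $t=-1$ and each $x^i$ equals $(1,1,0,0,0)$.

\begin{thm}\label{thm:explicit}
The polynomial $h_k$ is hyperbolic with respect to $e$, and $\Co(h_k,e)=K_k$. It can be evaluated with $\cO(k)$ ring operations, and $K_k$ has a semidefinite lift of size $17k$. The cone $K_k$ is spectrahedral, and the least size $m_k$ of a spectrahedral representation satisfies
$$\exp(3^{-14}k)\leq m_k\leq17^k.$$
\end{thm}

\begin{proof}
Apply \Cref{cns:tensor} to the pencil from \Cref{cns:pencil}, and let $S$ be the resulting spectrahedral cone. Over $\Omega^k$ it agrees with the hypograph of $f^{\oplus k}$. Evaluate the pencil on tensors whose $i$th factor lies in $\ker T$ and whose other factors do not. This shows that $x^i\in\overline\Omega$ at every point of $S$. Hence the open segment from any point of $S$ to $e$ lies over $\Omega^k$, and $S=K_k$. This proves $m_k\leq17^k$.

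Every spectrahedral representation of $K_k$ is a representation of $f^{\oplus k}$. So the lower bound follows from \Cref{lem:noscalar} and \Cref{thm:main} with $\delta=2$ and $n=14$.

After factoring out the common kernel, the pencil defining $S$ is positive definite on the interior of $K_k$. Its determinant $\Theta$ is hyperbolic with respect to $e$ with cone $K_k$, and it vanishes on the graph of $f^{\oplus k}$. The quadric $g$ is irreducible and does not divide $p$. So $h_k$ is primitive as a linear polynomial in $t$, and it divides $\Theta$ by Gauss's lemma. Therefore $h_k$ is hyperbolic with respect to $e$ and $K_k\subset\Co(h_k,e)$.

For equality it suffices to show that $h_k$ vanishes on the boundary of $K_k$. This is clear over $\Omega^k$. Any other boundary point is a limit of points of the hypograph along which $g(x^i)\to0$ for some $i$. Since $f\leq0$ on $\Omega$, we have $0\leq f^{\oplus k}(x)-t\leq-t$ at these points. Thus $h_k$ tends to zero along them.

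Next consider the set of all $(x,t_1+\cdots+t_k)$ with $A(x^i)-t_iT\succeq0$ for $i=1,\ldots,k$. It contains the hypograph of $f^{\oplus k}$ and is contained in $K_k$. It is closed because all $t_i$ are nonpositive. So it equals $K_k$, which gives the lift.

Finally, put $h_0=-t$ and $g_0=1$. The recursion
$$h_j=h_{j-1}\cdot g(x^j)+g_{j-1}\cdot p(x^j),\qquad g_j=g_{j-1}\cdot g(x^j)$$
computes $h_k$ with $\cO(k)$ operations.
\end{proof}

We have not tried to optimize the constant $3^{-14}$.

\subsection{Two further families}
A polynomial that is hyperbolic with respect to $e$ is \emph{strictly hyperbolic} if the roots of $h(te-a)$ are simple for all $a\notin\R e$. Kummer and Netzer proved that the cones of such polynomials are spectrahedral \cite[Thm.~1]{KN}. Their theorem has no efficient version.

\begin{cor}\label{cor:smooth}
For every $k$ there is a strictly hyperbolic polynomial of degree $2k+1$ in $14k+1$ variables that has an arithmetic circuit over $\R$ of size $k^{\cO(1)}$, and whose cone has no spectrahedral representation of size less than $\exp(3^{-14}k)$.
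\end{cor}

\begin{proof}
Let $y_1,\ldots,y_{14k}$ be a basis of the linear forms vanishing at $e$. By Nuij \cite{Nuij},
$$h_{k,\epsilon}=\prod_{i=1}^{14k}(1+\epsilon y_i\De_e)^{2k+1}\,h_k$$
is strictly hyperbolic with respect to $e$ for all $\epsilon>0$. It equals $\sum_{j=0}^{2k+1}\sigma_j\cdot\De_e^jh_k$, where $\sigma_j$ is the $j$th elementary symmetric polynomial in the $\epsilon y_i$, each repeated $2k+1$ times. The $\sigma_j$ and the $\De_e^jh_k$ have circuits of polynomial size by interpolation.

Suppose that for a sequence $\epsilon\to0$ the cones $\Co(h_{k,\epsilon},e)$ have representations $A_\epsilon$ of size less than $m_k$. We may assume that $A_\epsilon(e)=I$ and that all $A_\epsilon$ have the same size. The smallest eigenvalue of $A_\epsilon(a)$ is the smallest root of $h_{k,\epsilon}(se-a)$, which converges to the smallest root of $h_k(se-a)$. Applying this to $a$ and $-a$ shows that the $A_\epsilon$ are bounded. Any limit point represents $K_k$, contradicting the definition of $m_k$. So $h_{k,\epsilon}$ is as required for all sufficiently small $\epsilon>0$.
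\end{proof}

\begin{cor}\label{cor:vamos}
Let $M_k$ be the parallel connection of $k$ copies of the V\'amos matroid along a suitable element. It has $7k+1$ elements, and its basis generating polynomial is hyperbolic with respect to $(1,\ldots,1)$. Every spectrahedral representation of its hyperbolicity cone has size at least $\exp(4^{-7}k)$.
\end{cor}

\begin{proof}
Let $v$ be the basis generating polynomial of the V\'amos matroid, a multiaffine quartic in eight variables. It is stable \cite{WW}, that is, it has no zero all of whose coordinates lie in the open upper half-plane. For a suitable labeling, $\partial_7v\cdot\partial_8v-v\cdot\partial_7\partial_8v$ is not a sum of squares \cite[\S5]{KPV}.

Write $v=p+x_8g$ with $p,g\in\R[x_1,\ldots,x_7]$, and consider $f=p/g$ on $\Omega=\R^7_{>0}$. The above polynomial is $g^2\partial_7f$. Since $f>0$ on $\Omega$, \Cref{prop:sos} shows that $f$ has no scalar representation.

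The basis generating polynomial of the parallel connection along the element $8$ is
$$\Bigl(x_8+\sum_{i=1}^kf(x^i)\Bigr)\cdot\prod_{i=1}^kg(x^i).$$
As $v$ and $g$ are stable, $f$ has nonnegative imaginary part whenever all its arguments lie in the open upper half-plane. So the displayed polynomial is stable. It is therefore hyperbolic, and its cone contains the positive orthant. Over $\Omega^k$ this cone is given by $-x_8\leq f^{\oplus k}(x)$. Now apply \Cref{thm:main} with $\delta=3$ and $n=7$.
\end{proof}

\section{Derivative cones}\label{sec:deris}
Let $P_d(X)$ be the sum of the principal $d\times d$ minors of a symmetric $n\times n$ matrix $X$. The $k$th derivative relaxation of the positive semidefinite cone is $\Co(P_{n-k},I)$.

\begin{rem}
For $1\leq d<n$, the proof of \cite[Thm.~6.2]{Kum} provides a scalar representation of $P_{d+1}/P_d$ on the cone of positive definite matrices. Its size is the dimension of the span of all $d\times d$ minors of $X$. These functions therefore fall under part b) of \Cref{thm:main}. For long sums of them, arbitrary LMIs are asymptotically no smaller than scalar ones, but the theorem gives no lower bound for a single derivative cone.
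\end{rem}

The representations in \cite{Kum} are equivariant under the orthogonal group. A much smaller amount of symmetry already forces exponential size.

\begin{prop}\label{prop:signs}
Let $1\leq k\leq n-1$ and let $\Phi:\Sym(\R^n)\to\Sym(W)$ be a spectrahedral representation of $\Co(P_{n-k},I)$. Assume that the group of diagonal sign matrices acts linearly on $W$ such that $\Phi(DXD)(Dv,Dw)=\Phi(X)(v,w)$ for all $D,X,v,w$. Then
$$\dim W\geq2^{q/2},\qquad\text{where }q=\min(k+1,n-k-1).$$
\end{prop}

\begin{proof}
Let $d=n-k$. The common kernel of $\Phi$ is invariant, and we factor it out. For $X\succeq0$ the form $\Phi(X)$ is then singular if and only if $\rk X\leq d-1$.

Let $e_1,\ldots,e_n$ be the unit vectors. For $1\leq i\leq q$ let $u_i^\pm=e_{2i-1}\pm e_{2i}$ and $A_i^\pm=\Phi(u_i^\pm(u_i^\pm)^t)$. Let $R$ be the diagonal projection onto $d-1-q$ of the remaining coordinates; there are enough of them since $q\leq k+1$. The matrix $R+\sum_iu_i^+(u_i^+)^t$ has rank $d-1$. So some $v\neq0$ lies in the kernels of $\Phi(R)$ and of all $A_i^+$.

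Let $D_i$ be the sign change in the coordinate $2i$. Write $v=\sum_{\chi\in\{\pm1\}^q}v_\chi$ with $D_iv_\chi=\chi_iv_\chi$, and let $S=\{\chi:v_\chi\neq0\}$. The kernel of $\Phi(R)$ is invariant, so it contains every $v_\chi$.

Let $\chi\in S$, let $\chi'$ differ from $\chi$ exactly in position $i$, and suppose that $\chi'\notin S$. The kernel of $A_i^+$ is invariant under $D_j$ for all $j\neq i$. Thus it contains $v_\chi+v_{\chi'}=v_\chi$. Applying $D_i$ shows that $v_\chi$ also lies in the kernel of $A_i^-$. If this happens for $\mu$ indices $i$, then $v_\chi\in\ker\Phi(X)$ for some $X\succeq0$ of rank $d-1-q+2\mu$. Hence $\mu\leq q/2$.

So every element of $S$ has at least $q/2$ neighbors in $S$ in the hypercube graph. A nonempty subgraph of a hypercube with minimum degree at least $j$ has at least $2^j$ vertices. This follows by induction on $j$, after splitting along a coordinate in which two of its vertices differ. Since the $v_\chi$ with $\chi\in S$ are linearly independent, the claim follows.
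\end{proof}

Whether the symmetry assumption in \Cref{prop:signs} can be dropped remains open.

\end{document}
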